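\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title[Condensation by moving one particle]
{Condensation of quantum Hele-Shaw flow\\ by moving one particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hedenmalm and Makarov that the
marginals of the random normal matrix ensemble converge to products of the
extremal measure. We move one particle and apply Jensen's inequality to the
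resulting ratio of densities. By Hadamard's inequality, conditioning on this
particle does not affect the others in the limit, and it follows that every
limit of the one-point density satisfies Frostman's condition. The proof needs
no estimate of the partition function and no regularity theory for the obstacle
problem. The description of the limit as a Hele-Shaw flow is a consequence.
\end{abstract}

\maketitle

\section{Introduction}

\head{The ensemble and its marginals}
Let $\Phi:\C\to\R$ be a function of class $C^2$ such that, for every $A>0$,
\begin{equation}
\Phi(z)\ge A\log|z|+O(1)\qquad\text{as }|z|\to+\infty.
\label{growth}
\end{equation}
Fix $\tau>0$, and for $N=2,3,\ldots$ put
$$\beta=\frac{N-1}{\tau}.$$
We write $\lambda$ for Lebesgue measure, in $\C$ or in $\C^n$, and $\Delta$ for
the usual Laplacian. The object of study is the probability density
\begin{equation}
P_N(z_1,\ldots,z_N)=\frac1{Z_N}\prod_{j<k}|z_j-z_k|^2\,
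\prod_{j=1}^N e^{-\beta\Phi(z_j)}
\label{density}
\end{equation}
on $\C^N$, where $Z_N$ makes the total mass $1$. It governs the eigenvalues of
a random normal matrix, and also the positions of $N$ planar electrons in a
strong magnetic field. Integrating out $z_{n+1},\ldots,z_N$ defines, at every
point of $\C^n$, the density $\rho_N^{(n)}$ of the {\sl $n$-point marginal}
$\Pi_N^{(n)}$. We abbreviate $\rho_N=\rho_N^{(1)}$.

\head{The classical limit}
To a compactly supported Borel probability measure $\sigma$ on $\C$ we assign
the weighted energy
$$\calE[\sigma]=I[\sigma]+\frac1\tau\int_\C\Phi\,\diff\sigma,\qquad
I[\sigma]=\iint_{\C^2}\log\frac1{|z-w|}\,\diff\sigma(z)\,\diff\sigma(w).$$
It has a unique minimizer $\widehat\sigma=\widehat\sigma_\tau$, the
{\sl extremal measure}. (This is classical, and we shall obtain it again along
the way.) The main theorem of Hedenmalm and Makarov \cite{HM1} is the following.

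\begin{thm}
For each fixed $n$, the marginal $\Pi_N^{(n)}$ converges to
$\widehat\sigma^{\otimes n}$ as $N\to+\infty$, when tested against bounded
continuous functions on $\C^n$.
\label{thm-I}
\end{thm}

We prove it with bounded Borel test functions (Theorem \ref{thm-main}). The
idea is to compare the values of $\rho_N$ at two points $z$ and $\zeta$. Their
ratio is the expected factor by which \eqref{density} changes when a particle
is moved from $z$ to $\zeta$. Jensen's inequality bounds this expectation in
terms of the logarithmic potential of the other particles, conditioned on
$z_1=z$, and Hadamard's inequality allows us to drop the conditioning. If
$\rho$ is a limit of $\rho_N$, the outcome is
$$\frac{\rho_N(z)}{\rho_N(\zeta)}=e^{-\beta\,(V(z)-V(\zeta)+o(1))},\qquad
V(z)=\Phi(z)-2\tau\int_\C\log|z-w|\,\rho(w)\,\diff\lambda(w).$$
Since $\rho_N$ is uniformly bounded, $\rho$ must be carried by the set where
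$V$ is smallest. This is Frostman's condition, which characterizes
$\widehat\sigma$.

The earlier proofs known to us are of two kinds. Those of the first kind
estimate $Z_N$. Johansson's argument for the line \cite{Joh} was brought to the
plane by Elbau and Felder \cite{EF} and by Hedenmalm and Makarov
\cite{HM1,HM2}; for other versions, see \cite{KS,Ser,CHM}. One bounds $Z_N$
from below using a trial measure of finite entropy, supplied by regularity
theory or by smoothing $\widehat\sigma$. One then shows that configurations of
high energy are unlikely, and passes from the energy of configurations to that
of measures by truncating or smearing the logarithm. In the variant
\cite{BBW}, one differentiates the asymptotics of $\log Z_N$ with respect to
the weight. The second kind is Berman's proof \cite{Ber} for $n=1$, which
matches a sharp local bound for the Bergman kernel with the mass of the
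coincidence set of an obstacle problem. It rests on the $C^{1,1}$-regularity of
the solution to that problem.

None of these steps occurs below. Beyond basic analysis and linear algebra, the
only result we quote for Theorem \ref{thm-I} is the positivity of the
logarithmic energy. The earlier methods do give more in other directions: the
first kind allows any exponent in place of $2$ in \eqref{density} as well as
rougher weights, and Berman obtains convergence in $L^1$.

The separate ingredients of our proof are known. Lemma \ref{lem-had} is
classical \cite{Meh}, and we prove it by the projection argument of
\cite{HKPV}. Lemma \ref{lem-maj} is a crude form of a standard estimate; see
\cite[Section 3]{Ber} and \cite[Section 2]{Am}. The device of moving one
particle is used by Ameur \cite{Am} and, together with Jensen's inequality, by
Thoma \cite{Tho}, to bound the one-point function in terms of an extremal
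measure given in advance. Its infinitesimal version is the Ward identity
\cite{AHM}, and a related formula underlies Lambert's work at high temperature
\cite{Lam}. What seems to be new is the use of Hadamard's inequality to remove
the conditioning, so that moving one particle identifies the limit.

The proof also shows that $\widehat\sigma$ has a bounded density. From this we
deduce the second theorem of \cite{HM1}.

\begin{thm}
There are open sets $\calD(\tau)\subset\C$, $0<\tau<+\infty$, with compact
complements, such that
$$\diff\widehat\sigma_\tau=\frac1{4\pi\tau}\,1_{\C\setminus\calD(\tau)}\,
\Delta\Phi\,\diff\lambda.$$
If $\tau<\tau'$, then $\calD(\tau')\subset\calD(\tau)$ and
$\tau\widehat\sigma_\tau\le\tau'\widehat\sigma_{\tau'}$. The chain is
continuous, in the sense that
\begin{equation}
\int_{\calD(\tau)\setminus\calD(\tau')}\Delta\Phi\,\diff\lambda
=4\pi(\tau'-\tau),\qquad
\calD(\tau)=\bigcup_{t>\tau}\calD(t).
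\label{cont}
\end{equation}
\label{thm-II}
\end{thm}

The meaning of continuity is left open in \cite{HM1}; see the example at the
end for why we read it as \eqref{cont}. In \cite{HM1}, Theorem \ref{thm-II}
enters the proof of Theorem \ref{thm-I}. Here the order is reversed, and the
proof of Theorem \ref{thm-I} is complete at the end of Section \ref{sec-cond}.

\section{Marginal densities and Bargmann-Fock type spaces}

\head{Hadamard's inequality}
Let $\phi_1,\ldots,\phi_N$ be an orthonormal basis for the polynomials of
degree at most $N-1$ in $L^2(\C,e^{-\beta\Phi}\diff\lambda)$, and put
$$v(z)=e^{-\beta\Phi(z)/2}\big(\phi_1(z),\ldots,\phi_N(z)\big)\in\C^N.$$
This vector is never zero, as the constants belong to the space. By
orthonormality,
\begin{equation}
\int_\C|\langle v(z),a\rangle|^2\,\diff\lambda(z)=|a|^2,\qquad a\in\C^N.
\label{iso}
\end{equation}

\begin{lem}
We have $N\rho_N=|v|^2>0$. For $1\le n\le N$,
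$$c_{N,n}\,\rho_N^{(n)}(z_1,\ldots,z_n)\le\rho_N(z_1)\cdots\rho_N(z_n),
\qquad\text{where}\quad c_{N,n}=\frac{N!}{(N-n)!\,N^n}.$$
\label{lem-had}
\end{lem}

\begin{proof}
Let $G_k$ be the Gram determinant of $v(z_1),\ldots,v(z_k)$, with $G_0=1$, and
let $Q_k$ be the orthogonal projection onto the orthogonal complement of these
vectors. Then $G_{k+1}=G_k\,|Q_kv(z_{k+1})|^2$, which gives Hadamard's
inequality $G_n\le|v(z_1)|^2\cdots|v(z_n)|^2$. Unless $G_k=0$, the range of
$Q_k$ has dimension $N-k$, and summing \eqref{iso} over an orthonormal basis of
it we get
$$\int_\C G_{k+1}\,\diff\lambda(z_{k+1})=(N-k)\,G_k.$$
If $G_k=0$, this holds trivially. In particular, $G_N$ has total integral $N!$.
By van der Monde's formula, $G_N$ is a constant multiple of $P_N$, so
$G_N=N!\,P_N$. Hence $\rho_N^{(n)}=\frac{(N-n)!}{N!}\,G_n$, and both assertions
follow.
\end{proof}

\head{A majorant}
From now on, $N$ is so large that $\beta\ge3$.

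\begin{lem}
There is a constant $C$, independent of $N$, such that
$$\rho_N(z)\le g(z):=C\,(1+|z|)^{-3},\qquad z\in\C.$$
\label{lem-maj}
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality, $N\rho_N(z)=|v(z)|^2$ is the maximum of
$|p(z)|^2e^{-\beta\Phi(z)}$ over the polynomials $p$ of degree at most $N-1$
and norm $1$. Take such a $p$. Let $m$ be the maximum of $\Phi$ on the unit
circle. Choose $r\ge1$ so that $\Phi(z)\ge m+(2\tau+1)\log|z|$ for $|z|\ge r$,
and then $M>0$ so that $\Delta\Phi(w)\le4M$ for $|w|\le r+1$.

If $|z|\le r$, the function
$w\mapsto|p(w)|^2e^{-\beta\Phi(w)+\beta M|w-z|^2}$ is subharmonic for
$|w-z|<1$, because its logarithm is. Averaging it over $|w-z|<\beta^{-1/2}$, we
obtain
$$|p(z)|^2e^{-\beta\Phi(z)}\le e^M\beta,\qquad|z|\le r.$$
In particular, $|p|^2\le e^M\beta\,e^{\beta m}$ on the unit circle. The maximum
principle for $p(z)/z^{N-1}$ in the exterior disk now gives
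$$|p(z)|^2e^{-\beta\Phi(z)}\le
e^M\beta\,e^{\beta(m+2\tau\log|z|-\Phi(z))}\le e^M\beta\,|z|^{-3},
\qquad|z|\ge r.$$
It remains to note that $\beta/N<1/\tau$.
\end{proof}

\section{The extremal measure}

\head{Frostman's condition}
For a probability density $\rho\le g$, we put
$$L(z)=\int_\C\log|z-w|\,\rho(w)\,\diff\lambda(w),\qquad V=\Phi-2\tau L.$$
The bound $\rho\le g$ makes $L$ continuous, with
$L(z)\le\log(1+|z|)+O(1)$. So $V$ is continuous and, by \eqref{growth}, tends
to $+\infty$ at infinity. The set
$$S=\{z\in\C:\,V(z)=\min V\}$$
is therefore compact and nonempty.

We shall use the positivity of the logarithmic energy
\cite[Lemma I.1.8]{ST}: {\sl if $\nu$ and $\sigma$ are distinct compactly
supported probability measures with $I[\nu]$ and $I[\sigma]$ finite, then
$I[\nu-\sigma]>0$.} It yields the following standard criterion.

\begin{prop}
If $\rho=0$ almost everywhere off $S$, then
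$\diff\sigma=\rho\,\diff\lambda$ is the unique minimizer of $\calE$.
\label{prop-frost}
\end{prop}

\begin{proof}
The measure $\sigma$ has compact support and finite energy. If
$\nu\ne\sigma$ is another such probability measure, expanding the square gives
$$\calE[\nu]-\calE[\sigma]=I[\nu-\sigma]+\frac1\tau\int_\C V\,\diff(\nu-\sigma).$$
The first term is positive. The second is nonnegative, since
$\int V\diff\sigma=\min V$.
\end{proof}

\section{Condensation}\label{sec-cond}

\head{Weak limits}
For probability densities $h_N\le2g$, we write $h_N\rightharpoonup h$ if
$$\int_\C fh_N\,\diff\lambda\to\int_\C fh\,\diff\lambda\qquad
\text{for all }f\in L^1(\C,g\,\diff\lambda).$$
This is weak-star convergence of $h_N/g$ in $L^\infty(\C,g\,\diff\lambda)$, so
every such sequence has a convergent subsequence. The test functions include
all bounded Borel functions, and $w\mapsto\log|z-w|$ for each $z$. The limits
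are again probability densities, and inequalities between densities pass to the
limit.

\head{Moving one particle}
The next proposition is the heart of the proof.

\begin{prop}
Suppose that $\rho_N\rightharpoonup\rho$ along a subsequence, and let $V$ be
the function associated with $\rho$. Then, along that subsequence,
$$\frac1\beta\log\frac{\rho_N(\zeta)}{\rho_N(z)}\to V(z)-V(\zeta),\qquad
z,\zeta\in\C.$$
\label{prop-move}
\end{prop}

\begin{proof}
Fix $z$ and $\zeta$. We condition on $z_1=z$; that is, we let $\E$ denote
expectation with respect to the density $P_N(z,z_2,\ldots,z_N)/\rho_N(z)$ on
$\C^{N-1}$. Each of $z_2,\ldots,z_N$ then has the probability density
$$q_N(w)=\frac{\rho_N^{(2)}(z,w)}{\rho_N(z)}\le\frac N{N-1}\,\rho_N(w)\le2g(w),$$
by Lemmas \ref{lem-had} and \ref{lem-maj}. Any limit point of $q_N$ is a
probability density which is at most $\rho$, and so it equals $\rho$. Thus
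$q_N\rightharpoonup\rho$.

Directly from \eqref{density},
$$\frac{\rho_N(\zeta)}{\rho_N(z)}
=\E\,\frac{P_N(\zeta,z_2,\ldots,z_N)}{P_N(z,z_2,\ldots,z_N)}
=e^{\beta(\Phi(z)-\Phi(\zeta))}\;
\E\prod_{j=2}^N\frac{|\zeta-z_j|^2}{|z-z_j|^2}.$$
We take logarithms, use Jensen's inequality, and recall that $N-1=\tau\beta$:
$$\frac1\beta\log\frac{\rho_N(\zeta)}{\rho_N(z)}\ge\Phi(z)-\Phi(\zeta)
+2\tau\int_\C\log\frac{|\zeta-w|}{|z-w|}\,q_N(w)\,\diff\lambda(w).$$
As $q_N\rightharpoonup\rho$, the right-hand side tends to $V(z)-V(\zeta)$. The
opposite bound follows by interchanging $z$ and $\zeta$.
\end{proof}

We can now prove Theorem \ref{thm-I}, in a form which contains the precise
statement \cite[Theorem 5.6]{HM1}.

\begin{thm}
The extremal measure exists, is unique, and has a density $\rho\le g$ which
vanishes off the associated set $S$. For each $n$ and each bounded Borel
function $f$ on $\C^n$,
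$$\int_{\C^n}f\,\diff\Pi_N^{(n)}\to\int_{\C^n}f\,\diff\widehat\sigma^{\otimes n}
\qquad\text{as }N\to+\infty.$$
In particular, $\Pi_N^{(n)}(K^n)\to1$ for every compact set $K\supset S$.
\label{thm-main}
\end{thm}

\begin{proof}
Take any subsequence along which $\rho_N$ has a limit $\rho$, and a point
$\zeta$ of the associated set $S$. If $z\notin S$, then $V(z)>V(\zeta)$, so by
Proposition \ref{prop-move} and Lemma \ref{lem-maj},
$$\rho_N(z)\le g(\zeta)\,e^{-\beta\,(V(z)-V(\zeta)+o(1))}\to0.$$
By dominated convergence, $\int_{\C\setminus S}\rho\,\diff\lambda=0$.
Proposition \ref{prop-frost} shows that $\rho\,\diff\lambda$ is the unique
minimizer of $\calE$. All limit points of $\rho_N$ therefore agree, and
$\rho_N\rightharpoonup\rho$ along the full sequence.

It follows that
$\int f\rho_N^{\otimes n}\diff\lambda\to\int f\rho^{\otimes n}\diff\lambda$
when $f$ is a product of bounded functions of one variable. Such products span
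a dense subspace of $L^1(\C^n,g^{\otimes n}\diff\lambda)$, and
$\rho_N^{\otimes n}\le g^{\otimes n}$, so the same holds for every bounded
Borel $f$. Finally, by Lemma \ref{lem-had}, the function
$\rho_N^{\otimes n}-c_{N,n}\rho_N^{(n)}$ is nonnegative, and its integral is
$1-c_{N,n}$. Hence
$$\big\|\rho_N^{\otimes n}-\rho_N^{(n)}\big\|_{L^1(\C^n)}\le2(1-c_{N,n})\to0,$$
which proves the convergence. For the last assertion, take $f=1_{K^n}$.
\end{proof}

\begin{rem}
The compact set $K$ in \cite{HM1} is chosen so that the kernel
$$k(z,w)=\log\frac1{|z-w|}+\frac{\Phi(z)+\Phi(w)}{2\tau}$$
exceeds $\calE[\widehat\sigma]+1$ outside $K\times K$. Such a set contains $S$.
Indeed, $\int k(z,w)\,\diff\widehat\sigma(w)$ differs from $V(z)/(2\tau)$ by a
constant, so on $S$ it equals its $\widehat\sigma$-average
$\calE[\widehat\sigma]$. For $z\notin K$, it is at least
$\calE[\widehat\sigma]+1$.
\end{rem}

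\section{The limit as a Hele-Shaw flow}

\head{The obstacle problem}
Let $\rho$, $L$, $V$, $S$ be the objects of Theorem \ref{thm-main} for the
parameter $\tau$, and put
$$\calD(\tau)=\C\setminus S,\qquad u_\tau=2\tau L+\min V.$$
Then $u_\tau\le\Phi$, with strict inequality exactly on $\calD(\tau)$. The next
proposition says that $-u_\tau$ solves the obstacle problem of \cite{HM1}, so
that our sets $\calD(\tau)$ are the ones considered there.

\begin{prop}
The function $u_\tau$ is the largest subharmonic function $u\le\Phi$ on $\C$
with $u(z)\le2\tau\log|z|+O(1)$ at infinity.
\label{prop-obst}
\end{prop}

\begin{proof}
Being a multiple of the potential of a probability measure on $S$, plus a
constant, $u_\tau$ is subharmonic in $\C$, harmonic in $\calD(\tau)$, and equal
to $2\tau\log|z|+O(1)$ at infinity. For any $u$ as in the statement,
$u-u_\tau$ is upper semicontinuous in $\C$ and nonpositive on $S$. It is
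subharmonic in $\calD(\tau)$ and bounded above near infinity, so it extends
subharmonically to that point. The maximum principle gives $u\le u_\tau$.
\end{proof}

\head{Density and growth}
We need two textbook facts. The logarithmic potential $L$ of a compactly
supported function $\rho\in L^2$ is locally in $W^{2,2}$, with
$\Delta L=2\pi\rho$ \cite[Theorem 9.9]{GT}. The gradient of a weakly
differentiable function vanishes almost everywhere on any set where the
function is constant \cite[Lemma 7.7]{GT}. The second fact is used in the same
way in \cite{HM1}.

\begin{proof}[Proof of Theorem \ref{thm-II}]
Since $\rho$ is bounded and compactly supported, $V$ is locally in $W^{2,2}$.
It is constant on $S$, so applying the second fact to $V$ and then to its first
derivatives, we find that $0=\Delta V=\Delta\Phi-4\pi\tau\rho$ almost
everywhere on $S$. This is the formula for $\widehat\sigma_\tau$.

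If $\tau<\tau'$, Proposition \ref{prop-obst} gives
$u_\tau\le u_{\tau'}\le\Phi$, whence $\calD(\tau')\subset\calD(\tau)$. By the
formula, $\tau'\widehat\sigma_{\tau'}-\tau\widehat\sigma_\tau$ is the
restriction of $\tau'\widehat\sigma_{\tau'}$ to
$\calD(\tau)\setminus\calD(\tau')$. It is thus a positive measure, and the fact
that its mass is $\tau'-\tau$ is the first identity in \eqref{cont}.

Proposition \ref{prop-obst} also gives
$(1-s)u_\tau+su_{\tau'}\le u_{(1-s)\tau+s\tau'}$ for $0\le s\le1$. So
$t\mapsto u_t(z)$ is concave, hence continuous, on $(0,+\infty)$. If
$u_\tau(z)<\Phi(z)$, it follows that $u_t(z)<\Phi(z)$ for some $t>\tau$. This
proves the second identity.
\end{proof}

\begin{ex}
Let $\Phi$ be radial and subharmonic, so that $r\Phi'(r)$ is nondecreasing,
and let $r_\tau$ be the largest $r$ with $r\Phi'(r)\le2\tau$. The function equal
to $\Phi$ for $|z|\le r_\tau$ and to $\Phi(r_\tau)+2\tau\log(|z|/r_\tau)$ for
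$|z|>r_\tau$ is subharmonic, and it is strictly below $\Phi$ for $|z|>r_\tau$.
By Proposition \ref{prop-obst} and the maximum principle, it is $u_\tau$. Thus
$\calD(\tau)=\{|z|>r_\tau\}$. For $\Phi(z)=|z|^2$ we get $r_\tau=\sqrt\tau$ and
the circular law. If $r\Phi'(r)$ is a positive constant on an interval, then
$r_\tau$ jumps across that interval, while \eqref{cont} still holds. So in
general the chain is not continuous in the Hausdorff metric, nor in unweighted
area.
\end{ex}

\end{document}
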